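\documentclass[11pt]{article}
\usepackage[width=17cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\QMF}{QMF}
\DeclareMathOperator{\QMC}{QMC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

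\title{Exact quantum max-flow for cycles, bipartite lattices\\ and the bridge graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a tensor network whose open edges are divided into inputs and outputs. We study the problem of computing its quantum max-flow, the largest rank of a matrix obtained by contracting $G$. For the translation invariant $4$-cycle with edges of dimension $N$ we prove that this rank is $N^2$ if $N\equiv 0,1 \pmod 4$ and $N^2-1$ otherwise, as Hastings observed numerically. We then find the exact value for every connected regular bipartite graph carrying a single repeated tensor, for all large $N$. It differs from the quantum min-cut by a periodic function of $N$, which is determined by twisted Frobenius--Schur indicators of the symmetry group. Finally, using a castling transform and Schofield's theory of general quiver representations, we prove the conjecture of Gesmundo, Lysikov and Steffan on the bridge graph.
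\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a finite graph with a complex vector space on each edge, and suppose that its open edges are divided into inputs and outputs. Placing a tensor at each vertex and contracting along the closed edges produces a matrix. This matrix factors through any cut which separates the inputs from the outputs. Its rank is therefore at most the \emph{quantum min-cut} $\QMC$, the least product of the dimensions on such a cut. The largest possible rank is the \emph{quantum max-flow}. It is written $\QMF$ if the tensors may be chosen independently, and $\QMF'$ if the same tensor must be used at every vertex.

Calegari, Freedman and Walker \cite{CFW} conjectured a quantum max-flow min-cut theorem, and Cui, Freedman, Sattath, Stong and Minton \cite{CFSSM} found counterexamples to both versions. Hastings \cite{Hastings} proved that $\QMF'/\QMC$ nevertheless tends to $1$ when all edges have dimension $N$ and $N\to\infty$. He also found numerically that the difference $\QMC-\QMF'$ can depend on $N$ modulo $4$. This effect is invisible to asymptotic methods, and it leads to the following question.

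\begin{question*}[Exact flow problem]
What is the exact value of the quantum max-flow, and what accounts for its failure to reach the quantum min-cut?
\end{question*}

Hastings' example is the $4$-cycle with alternating inputs and outputs. Here the repeated tensor is an $N$-tuple of $N\times N$ matrices $A_x$, and the contraction is the bilinear form
\begin{equation}\label{fourcycle}
\beta(x\otimes z,\ y\otimes w)=\tr(A_xA_yA_zA_w)
\end{equation}
on $\C^N\otimes\C^N$. Gesmundo, Landsberg and Walter \cite{GLW} noticed that $\beta$ is the sum of a symmetric form on $S^2\C^N$ and a skew form on $\Lambda^2\C^N$. It is therefore degenerate whenever $\binom N2$ is odd. They gave similar upper bounds for longer cycles, and showed that the min-cut is attained when $N$ is a perfect square. They left open whether their bounds are sharp for other $N$. This does not follow from symmetry alone: for $N=2$ they found a defect which grows exponentially with the length of the cycle.

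\subsection*{Cycles and bipartite lattices}
Our first aim is to solve the exact flow problem for these networks and their higher dimensional analogues. Let $q(d,N)$ be the value of $\QMF'$ for the alternating $2d$-cycle with all edges of dimension $N$. Theorem \ref{cycles} shows that
\[
q(2,N)=\begin{cases} N^2 & N\equiv 0,1 \pmod 4,\\ N^2-1 & N\equiv 2,3\pmod 4\end{cases}
\]
for every $N$. It also shows that $q(d,2)=3\cdot 2^{d-2}$ for every $d\geq 2$, as suggested by the computations in \cite{GLW}, and that $q(d,N)=N^d$ for every odd $d$ and every $N\geq3$. For even $d\geq 4$ and large $N$, the value is $N^d-1$ if $N\equiv 3\pmod 4$ and $N^d$ otherwise.

The last statement is a special case of our main result, Theorem \ref{main}. This treats any connected regular bipartite graph, with an input at each vertex of one colour and an output at each vertex of the other. An example is a translation invariant tensor network state on a torus, split into its two checkerboard sublattices. For all large $N$ we prove that
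\[
\QMF'=\QMC-\delta_G(N),
\]
where $\delta_G$ is an explicit periodic function which depends only on the symmetries of $G$ and its number of vertices. The proof has three steps:
\begin{enumerate}
\item In Proposition \ref{parity} we compute the largest rank of an \emph{arbitrary} tensor with the symmetries of $G$. This gives the upper bound.
\item In Lemmas \ref{symmetrize} and \ref{routing} we construct networks of small bond dimension whose contractions are monomial matrices, and we realize their symmetrizations by a single repeated tensor.
\item Symmetrization could destroy invertibility. We prevent this by attaching tags to most of the basis vectors. The matrix then splits into blocks, and all but one of them can be made invertible. The remaining block is so small that it can be prescribed freely.
\end{enumerate}

\subsection*{The bridge graph}
Section \ref{bridge} concerns independent tensors and unequal dimensions. The bridge graph has two vertices, each with one input and one output, which are joined by an edge of dimension $w$. Its quantum max-flow is the largest rank of a sum of $w$ Kronecker products of matrices of given sizes. This is the cut-and-paste rank of B\"urgisser and Draisma \cite{BD}. Gesmundo, Lysikov and Steffan \cite{GLS} computed it in many ranges by means of castling transforms, and conjectured that it equals the min-cut in all remaining cases. We prove their conjecture in Theorem \ref{bridgetheorem}, which completes the computation.

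\section{Symmetries of tensor networks}
We begin by fixing the class of networks under consideration.

\begin{definition}
A \emph{bipartite lattice} is a finite connected $r$-regular bipartite graph $G$, with $r\geq 2$, together with a numbering $1,\dots,r$ of the edges at each vertex. Multiple edges are allowed. We write $V=S\sqcup S'$ for the two colour classes and $d=|S|=|S'|$.
\end{definition}

Let $P=\C^N$, and equip $\C^n$ with its standard symmetric bilinear form. Placing a tensor $T_v\in P\otimes(\C^n)^{\otimes r}$ at each vertex and contracting along the edges gives an element of
\[
P^{\otimes V}=P^{\otimes S}\otimes P^{\otimes S'}.
\]
We call it a \emph{network state of bond dimension $n$}. Its \emph{rank} always refers to the displayed splitting. If $T_v=T$ for all $v$, then we denote the state by $\Phi(T)$, and we define
\[
\QMF'(G;N,n)=\max_T\ \rank\Phi(T).
\]
This is non-decreasing in $n$, since tensors can be padded with zeros.

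If $n=N$, then the quantum min-cut is $N^d$. Indeed, suppose that $W\subseteq V$ is the input side of a cut. The cut contains $d-|W\cap S|+|W\cap S'|$ open edges and at least $r\,\big||W\cap S|-|W\cap S'|\big|$ edges of $G$. So it has at least $d$ edges, with equality for $W=\emptyset$.

Let $\hG$ be the group of automorphisms of $G$ which preserve the numbering. An element which fixes a vertex also fixes its neighbours, and so $\hG$ acts freely on $V$. Each element either preserves or exchanges $S$ and $S'$. Let $\Gamma\subseteq\hG$ be the subgroup which preserves them. The state $\Phi(T)$ is invariant under $\hG$.

\subsection*{The parity defect}
For an irreducible character $\chi$ of $\Gamma$, define
\[
\iota(\chi)=\frac1{|\Gamma|}\sum_{g\in\hG\setminus\Gamma}\chi(g^2),\qquad
m_\chi(N)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\overline{\chi(g)}\,N^{d/\ord(g)}.
\]
The first number is the twisted Frobenius--Schur indicator \cite{Dyson,KM}. Since $\Gamma$ acts freely on $S$, the second is the multiplicity of $\chi$ in $P^{\otimes S}$.

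\begin{definition}
The \emph{parity defect} $\delta_G(N)$ is the sum of the degrees $\chi(1)$ over all $\chi$ such that $\iota(\chi)=-1$ and $m_\chi(N)$ is odd. In particular, it is zero if $\hG=\Gamma$.
\end{definition}

The sum of $\overline{\chi(g)}$ over the elements of a given order is a Galois invariant algebraic integer. Hence $|\Gamma|\,m_\chi$ is a polynomial with integer coefficients and no constant term. It follows that $\delta_G(N)$ depends only on $N$ modulo $2|\Gamma|$, and that it vanishes when $2|\Gamma|$ divides $N$.

The next result applies the classical argument behind the indicator to our setting. For cyclic groups, the decomposition in its proof is the one used in \cite{GLW}.

\begin{proposition}\label{parity}
Suppose that there is an element $\rho\in\hG\setminus\Gamma$. Let $U\subseteq P^{\otimes S}$ be a $\Gamma$-submodule and let $U'=\rho U\subseteq P^{\otimes S'}$.
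\begin{itemize}
\item A $\hG$-invariant element of $U\otimes U'$ has rank at most $\dim U-\sum\chi(1)$, where the sum is over the characters with $\iota(\chi)=-1$ which have odd multiplicity in $U$.
\item For $U=P^{\otimes S}$ this bound, which is $N^d-\delta_G(N)$, is attained.
\end{itemize}
\end{proposition}
\begin{proof}
Use $1\otimes\rho$ to identify $U\otimes U$ with $U\otimes U'$. Then $g\in\Gamma$ acts on $U\otimes U$ by $g\otimes\rho^{-1}g\rho$, and $\rho$ acts by
\[
\theta(u\otimes v)=\rho^2v\otimes u.
\]
The map $\theta$ is an involution on the space of $\Gamma$-invariants. Write $U=\bigoplus_\chi V_\chi\otimes M_\chi$, where $V_\chi$ is irreducible and $M_\chi$ is the multiplicity space. By Schur's lemma there is a unique character $\chi^\dagger$ such that $V_\chi\otimes V_{\chi^\dagger}$ has a non-zero invariant $\omega_\chi$ for the above action. This invariant is unique up to scale and has rank $\chi(1)$. The element $\theta\omega_\chi$ is a non-zero invariant in $V_{\chi^\dagger}\otimes V_\chi$, so $\dagger$ is an involution. Thus a $\Gamma$-invariant tensor has the form $\sum_\chi\omega_\chi\otimes b_\chi$, with $b_\chi\in M_\chi\otimes M_{\chi^\dagger}$, and its rank is $\sum_\chi\chi(1)\rank b_\chi$.

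The trace of $\theta$ on the invariants in $V_\chi\otimes V_\chi$ is
\[
\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi\big(g\rho^2\cdot\rho^{-1}g\rho\big)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi\big((g\rho)^2\big)=\iota(\chi).
\]
Hence $\iota(\chi)=0$ if $\chi\neq\chi^\dagger$, and otherwise $\theta\omega_\chi=\iota(\chi)\omega_\chi$ with $\iota(\chi)=\pm1$. Invariance under $\theta$ therefore says the following. If $\iota(\chi)=0$, then $b_{\chi^\dagger}$ is a fixed non-zero multiple of the transpose of $b_\chi$. If $\iota(\chi)=1$, then $b_\chi$ is symmetric. If $\iota(\chi)=-1$, then $b_\chi$ is skew. A skew matrix has even rank, and this proves the first claim.

The character $g\mapsto N^{d/\ord(g)}$ of $P^{\otimes S}$ is real and is preserved by conjugation with $\rho$. Hence $m_\chi(N)=m_{\chi^\dagger}(N)$, and all the matrices $b_\chi$ are square. They can all be chosen invertible, except for the skew matrices of odd size, which can be chosen of corank one.
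\end{proof}

\begin{example}\label{cycleexample}
Let $C_{2d}$ be the cycle of length $2d\geq4$, with the edges at each vertex numbered according to an orientation. A tensor $T$ is a tuple of matrices $A_x$, and $\Phi(T)$ is the matrix with entries
\[
\tr(A_{x_1}A_{y_1}\cdots A_{x_d}A_{y_d}).
\]
The group $\hG$ is generated by a rotation $\rho$, and $\Gamma$ is generated by $\rho^2$. The indicator is $-1$ only for the character with $\chi(\rho^2)=-1$. So $\delta_{C_{2d}}(N)\in\{0,1\}$ is the parity of the multiplicity of the eigenvalue $-1$ of the cyclic shift on $P^{\otimes d}$. This is the parity of the shift as a permutation of words, since the non-real eigenvalues occur in conjugate pairs. The shift is a product of $d-1$ transpositions of tensor factors, each of which exchanges $\binom N2N^{d-2}$ pairs of words. Therefore
\[
\delta_{C_{2d}}(N)\equiv(d-1)\binom N2N^{d-2}\pmod 2.
\]
For $d=2$ the defect occurs when $N\equiv2,3\pmod4$. For even $d\geq4$ it occurs when $N\equiv3\pmod 4$. The resulting upper bound was proved for $d\equiv 2\pmod 4$ in \cite[Theorems I.2 and I.3]{GLW}, and a defect for all even $d$ was predicted in \cite[Remark II.2]{GLW}.
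\end{example}

\subsection*{Symmetrizing a network state}
The following lemma converts independent tensors into a repeated one. For cycles it is a standard construction from the theory of matrix product states \cite{PVWC}.

\begin{lemma}\label{symmetrize}
Let $\Psi_0,\dots,\Psi_\ell$ be network states on $G$ of bond dimensions $n_0,\dots,n_\ell$. Then there is a tensor $T$, with $n=2dr\sum_in_i$, such that
\[
\Phi(T)=\sum_i\sum_{g\in\hG}g\Psi_i.
\]
\end{lemma}
\begin{proof}
A half-edge is a pair $h=(v,a)$ with $v\in V$ and $1\leq a\leq r$. Let $\bar h$ be the other half of the same edge. Let $B=\bigoplus_{i,h}B_{i,h}$, where $B_{i,h}=\C^{n_i}$, and equip it with the symmetric form which pairs $B_{i,h}$ with $B_{i,\bar h}$ in the standard way. This form is non-degenerate, so $B$ is isometric to $\C^n$. Regard the tensor $T_{i,v}$ used for $\Psi_i$ at $v$ as an element of $P\otimes\bigotimes_aB_{i,(v,a)}$, and put $T=\sum_{i,v}T_{i,v}$.

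Expand $\Phi(T)$ by choosing a summand $T_{i(u),\sigma(u)}$ at each vertex $u$. Suppose that the resulting term is non-zero. Then, whenever $(u,a)$ and $(v,b)$ form an edge, we have $i(u)=i(v)$, and $(\sigma u,a)$ and $(\sigma v,b)$ also form an edge. Since $G$ is connected, $i$ is constant. The image of $\sigma$ is closed under taking neighbours, so $\sigma$ is surjective and lies in $\hG$. Conversely, each pair $(i,\sigma)$ with $\sigma\in\hG$ contributes $\sigma^{-1}\Psi_i$.
\end{proof}

\section{Attaining the bound}
Lemma \ref{symmetrize} multiplies the bond dimension by a constant. To use it with $n=N$, we need network states of full rank whose bond dimension is much smaller than $N$. When $N$ is a square, one can split each input into two digits and send them along different edges, as in \cite[Remark I.6]{GLW}. We adapt this to an arbitrary $N$.

Let $F=(\Z/2)^\ell$, and index a basis of $P$ by an alphabet of the form
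\[
(F\times Q\times D)\sqcup R,
\]
where $Q$, $D$ and $R$ are finite sets and $D$ is non-empty. The \emph{tag} of a letter $(f,q,a)$ is $f$. Letters in $R$ have no tag. Words on $S$ and on $S'$ give bases of $P^{\otimes S}$ and $P^{\otimes S'}$. For $t\in\C^F$ and a word $x$, let $t^x$ be the product of the numbers $t_f$ over the tags of $x$, counted with multiplicity.

\begin{lemma}\label{routing}
For $e\in F$ and $t\in\C^F$ there is a $\Gamma$-invariant network state
\[
\Psi(e,t)=\sum_x c(x)\,t^x\ x\otimes\phi_e(x)
\]
of bond dimension $\max\{|D|,\ |F||Q|+|R||D|\}$. Here $c(x)$ is a positive integer, and $\phi_e$ is a bijection from words on $S$ to words on $S'$. Neither depends on $t$, and the tags of $\phi_e(x)$ are obtained by adding $e$ to the tags of $x$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts freely on $V$ and preserves the colours, so $G/\Gamma$ is an $r$-regular bipartite graph. By K\"onig's theorem it has two edge-disjoint perfect matchings. Their preimages are edge-disjoint $\Gamma$-invariant perfect matchings of $G$, and they define bijections $\mu_1,\mu_2:S\to S'$. Let $\pi=\mu_2^{-1}\mu_1$.

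Label the edges of $\mu_1$ by $(F\times Q)\sqcup(R\times D)$ and the edges of $\mu_2$ by $D$. Give all other edges a single label. The non-zero entries of the tensors are listed below, where $y\in R$.
\[
\begin{array}{c|ccc|c}
\text{vertex in}&\text{letter}&\text{label on }\mu_1&\text{label on }\mu_2&\text{entry}\\ \hline
S&(f,q,a)&(f,q)&a&t_f\\
S'&(f+e,q,a)&(f,q)&a&1\\
S\text{ or }S'&y&(y,a)&a&1
\end{array}
\]
This assignment is $\Gamma$-invariant, and hence so is its contraction.

Fix a word $x$ on $S$, and let $b_s$ denote the label on the $\mu_2$-edge at $s\in S$. The $\mu_2$-edge at $\mu_1(s)$ then has label $b_{\pi s}$. If $x_s\in R$, then the table forces $b_s=b_{\pi s}$ and places the letter $x_s$ at $\mu_1(s)$. If $x_s=(f_s,q_s,a_s)$, then it forces $b_s=a_s$ and places the letter $(f_s+e,q_s,b_{\pi s})$ at $\mu_1(s)$. In this case $b_{\pi s}=a_{s^+}$, where $s^+$ is the first of $\pi s,\pi^2s,\dots$ which carries a tag. The map $s\mapsto s^+$ permutes the tagged vertices. Hence there is a unique output word $\phi_e(x)$, and it determines $x$. Finally, each cycle of $\pi$ without a tagged vertex has one free label, which contributes a factor $|D|$ to $c(x)$.
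\end{proof}

\begin{theorem}\label{main}
Let $G$ be a bipartite lattice with $2d$ vertices. There is a constant $C$, depending only on $G$, such that
\[
\QMF'(G;N,n)=N^d-\delta_G(N)\qquad\text{whenever } n\geq C\,N^{2d/(2d+1)}.
\]
In particular, $\QMF'(G;N,N)=\QMC-\delta_G(N)$ for all sufficiently large $N$.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition \ref{parity}, and is trivial if $\hG=\Gamma$. For the lower bound, let $\ell$ be the least integer such that $L=2^\ell>d$, and let $k=\lceil N^{1/(2d+1)}\rceil$. Choose an alphabet as above with
\[
|F|=L,\qquad |D|=k,\qquad |Q|=\lfloor N/(Lk)\rfloor,\qquad |R|<Lk.
\]
The states of Lemma \ref{routing} then have bond dimension at most $N/k+Lk^2$. Let $P_R\subseteq P$ be the span of $R$. Every element of $P_R^{\otimes V}$ is a sum of at most $(Lk)^{2d}$ product tensors. It is therefore a network state of bond dimension $(Lk)^{2d}$, in which every edge carries the index of the summand. By Lemma \ref{symmetrize}, the symmetrization of a linear combination of $\ell$ states of the first kind and one of the second is of the form $\Phi(T)$, with
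\[
n\leq 2dr\big(\ell(N/k+Lk^2)+(Lk)^{2d}\big)\leq C\,N^{2d/(2d+1)}.
\]

If $\hG=\Gamma$, take all $t_f=1$. The symmetrization of $\Psi(0,t)$ is $|\Gamma|\Psi(0,t)$, which has rank $N^d$, and we are done. So assume that there is an element $\rho\in\hG\setminus\Gamma$. Let $e_1,\dots,e_\ell$ be a basis of $F$. By the previous paragraph we can realize all tensors
\[
\Omega=\Theta+\sum_{i=1}^\ell c_i\big(\Psi(e_i,t)+\rho\Psi(e_i,t)\big),\qquad \Theta\in(P_R^{\otimes V})^{\hG},\quad c\in\C^\ell,\quad t\in\C^F.
\]
We will compute the rank of $\Omega$ for generic $(\Theta,c,t)$.

For $X\subseteq F$ with $|X|\leq d$, let $U_X\subseteq P^{\otimes S}$ and $U'_X\subseteq P^{\otimes S'}$ be spanned by the words whose set of tags is exactly $X$. These are $\Gamma$-modules, and they are exchanged by $\rho$. Since $2e_i=0$, both $\Psi(e_i,t)$ and $\rho\Psi(e_i,t)$ lie in $\bigoplus_XU_X\otimes U'_{X+e_i}$. Hence $\Omega$ is block diagonal, with one block $U_{\mathcal O}\otimes U'_{\mathcal O}$ for each orbit $\mathcal O$ of subsets under translation by $F$. Here $U_{\mathcal O}=\bigoplus_{X\in\mathcal O}U_X$. Each block has its maximal rank on a non-empty Zariski open set of parameters, and these open sets have a common point. We may therefore choose the parameters separately for each block.

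First let $\mathcal O$ be the orbit of a non-empty set. This set has at most $d<|F|$ elements, so it is not invariant under all translations. Thus there is an $i$ such that $X+e_i\neq X$ for one, and hence every, $X\in\mathcal O$. Set $c_i=1$ and $c_j=0$ for $j\neq i$. The block is then the direct sum of its components in $U_X\otimes U'_{X+e_i}$, for $X\in\mathcal O$. Fix $X$, and let $t$ be its indicator function. The contribution of $\Psi(e_i,t)$ to this component is an invertible monomial matrix. The contribution of $\rho\Psi(e_i,t)$ has coefficients $c(x)t^x$, where $x$ has tag set $X+e_i$. These vanish because $X+e_i\not\subseteq X$. So each component is invertible for some $t$, and all of them are invertible for generic $t$.

The remaining block is $U_\emptyset\otimes U'_\emptyset=P_R^{\otimes V}$. Set $c=0$. By Proposition \ref{parity} we can choose $\Theta$ of corank $\delta_G(|R|)$. Altogether, a generic $\Omega$ has rank at least $N^d-\delta_G(|R|)$.

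Finally, we have just shown that each block with $\mathcal O\neq\{\emptyset\}$ contains a $\hG$-invariant tensor of full rank. By the first part of Proposition \ref{parity}, every $\chi$ with $\iota(\chi)=-1$ has even multiplicity in $U_{\mathcal O}$. Hence $m_\chi(N)\equiv m_\chi(|R|)\pmod 2$ for these characters, and $\delta_G(|R|)=\delta_G(N)$.
\end{proof}

\begin{corollary}
Let $G$ be a bipartite lattice with all edges of dimension $N$. The difference $\QMC-\QMF'$ is an eventually periodic function of $N$. It vanishes for all large multiples of $2|\Gamma|$. If no automorphism exchanges the two colours, then it vanishes for all large $N$.
\end{corollary}

\begin{example}
Defects other than $0$ and $1$ occur. Let $G$ be the Cayley graph of the quaternion group $Q_8$, with the edges at each vertex numbered by the generators $j^{\pm1},k^{\pm1}$. The underlying graph is $K_{4,4}$. We have $\hG=Q_8$ and $\Gamma=\langle i\rangle$. Every element outside $\Gamma$ has square $-1$, so $\iota(\chi)=\chi(-1)$. The two characters with indicator $-1$ both have multiplicity $(N^4-N^2)/4$. Hence, for large $N$, the quantum max-flow is $N^4-2$ if $N\equiv2\pmod4$, and $N^4$ otherwise.
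\end{example}

\subsection*{Cycles in all dimensions}
For cycles we can often dispense with the assumption that $N$ is large. Recall that $q(d,N)=\QMF'(C_{2d};N,N)$. We write $E_{uv}$ for a matrix unit. The $4$-cycle is treated by an induction which adds one bond dimension for each new letter.

\begin{proposition}\label{induction}
Let $\Delta(N)=N^2-q(2,N)$. For all $N\geq1$ we have
\[
\Delta(N+2)\leq\Delta(N)+1\qquad\text{and}\qquad\Delta(N+4)\leq\Delta(N).
\]
\end{proposition}
\begin{proof}
Choose generic $N\times N$ matrices $A_1,\dots,A_N$. The form \eqref{fourcycle} has corank $\Delta(N)$. The matrix with entries $(A_xA_y)_{11}$ is invertible, because this is an open condition which holds for $A_1=E_{11}$ and $A_x=E_{1x}+E_{x1}$, $x>1$.

Adjoin a set $I$ of new symbols, where $I=\{\pm a\}$ or $I=\{\pm a,\pm b\}$. We use them both as letters and as matrix indices. Extend the old matrices by zero, choose generic scalars $m_i$, and put
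\[
A_i=E_{1,i}+m_{-i}E_{-i,1}\qquad(i\in I).
\]
A trace is a weighted sum over closed walks on the matrix indices. A walk can enter a new index $i$ only from $1$, by the letter $i$. It must then return to $1$ by the letter $-i$, with weight $m_i$. Let $M_{xy}=(A_xA_y)_{11}$, where $x$ and $y$ now range over all letters. This matrix is invertible. It is the direct sum of the old matrix and of the matrix with non-zero entries $M_{i,-i}=m_i$. If at least one of the letters $x,y,z,w$ is new, then the description of the walks gives
\[
\tr(A_xA_yA_zA_w)=M_{xy}M_{zw}+M_{yz}M_{wx}.
\]
So the new form $\beta_0$ is block diagonal according to the number of new letters in a pair, and its first block is the old form.

Let $v=\sum v_{xz}\,x\otimes z$ lie in the left kernel of the other two blocks. Viewing $v$ as a matrix, this means that $M^TvM+Mv^TM^T=0$. Equivalently,
\[
v=-Hv^TH^T,\qquad\text{where } H=(M^T)^{-1}M.
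\]
Applying this twice gives $v=H^2v(H^T)^2$. The matrix $H$ is the direct sum of a fixed old block and of the diagonal matrix with entries $h_i=m_{-i}/m_i$. By genericity, $h_i^{-2}$ is not an eigenvalue of the square of the old block, and $h_i^2h_j^2\neq1$ unless $j=-i$. Hence $v$ is supported on the pairs $(i,-i)$, where the equation reads $v_{i,-i}=-v_{-i,i}$. The kernel is therefore spanned by the vectors
\[
\kappa_i=i\otimes(-i)-(-i)\otimes i,
\]
one for each pair $\pm i$. Here $-i$ denotes a letter, and not the negative of a vector. By cyclicity of the trace, the $\kappa_i$ also lie in the right kernel. Thus $\beta_0$ has corank $\Delta(N)+|I|/2$, which proves the first inequality.

Now let $I=\{\pm a,\pm b\}$. Add $\epsilon E_{a,-a}$ to $A_b$, and add $\epsilon E_{-a,b}$ to $A_{-a}$. Up to rotation, the closed walks of length four which use these entries are the following, where $x$ is an old letter.
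\[
\begin{array}{l|l|c}
\text{walk}&\text{word}&\text{order}\\ \hline
1\to a\to -a\to1\to1&(a,b,a,x)&\epsilon\\
1\to -a\to b\to1\to1&(-a,-a,-b,x)&\epsilon\\
1\to a\to -a\to b\to1&(a,b,-a,-b)&\epsilon^2
\end{array}
\]
Write the perturbed form as $\beta_0+\epsilon\beta_1+\epsilon^2\beta_2$. Neither of the first two words has a pair $i,-i$ in opposite positions. Hence $K=\langle\kappa_a,\kappa_b\rangle$ lies in both kernels of $\beta_1$. The four rotations of the last word give
\[
\beta_2|_{K}=\begin{pmatrix}0&2m_b\\-2m_b&0\end{pmatrix}.
\]
Choose subspaces $W$ and $W'$ of dimension $\rank\beta_0$ which are perfectly paired by $\beta_0$. On $(W\oplus K)\times(W'\oplus K)$ the perturbed form has matrix
\[
\begin{pmatrix}\beta_0|_{W\times W'}+O(\epsilon)&O(\epsilon^2)\\O(\epsilon^2)&\epsilon^2\beta_2|_K\end{pmatrix}.
\]
Its determinant has a non-zero coefficient of $\epsilon^4$. So the rank increases by at least two for generic $\epsilon$, and this proves the second inequality.
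\end{proof}

\begin{theorem}\label{cycles}
Let $d\geq2$. The quantum max-flow of the alternating $2d$-cycle takes the following values.
\begin{enumerate}
\item $q(d,2)=3\cdot2^{d-2}$.
\item $q(2,N)=N^2$ if $N\equiv0,1\pmod4$, and $q(2,N)=N^2-1$ if $N\equiv2,3\pmod4$.
\item If $d$ is odd and $N\geq3$, then $q(d,N)=N^d$.
\item If $d\geq4$ is even and $N$ is sufficiently large in terms of $d$, then $q(d,N)=N^d-1$ for $N\equiv3\pmod4$, and $q(d,N)=N^d$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Given an $N\times N$ matrix $W$, the choice $A_x=E_{xx}W$ produces the matrix with entries
\begin{equation}\label{spin}
\prod_{i\in\Z/d}W_{x_iy_i}W_{y_ix_{i+1}}.
\end{equation}

For (1), the inequality $q(d,2)\leq3\cdot2^{d-2}$ is \cite[Theorem I.5]{GLW}. For the converse, use the letters $\pm1$ and the Ising weights $W_{xy}=1+txy$, with $t\neq0$. Put $s=t^2$. Then \eqref{spin} equals $\prod_i\big(1+sx_ix_{i+1}+ty_i(x_i+x_{i+1})\big)$. Expanding in monomials in $y$, we see that the rank is the dimension of the span of the functions
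\[
f_J(x)=\prod_{i\in J}(1+sx_ix_{i+1})\prod_{i\notin J}(x_i+x_{i+1}),\qquad J\subseteq\Z/d.
\]
Let $Z(x)=\{i: x_i\neq x_{i+1}\}$. The sets $Z(x)$ are exactly the subsets of even size. We have $f_J(x)=0$ unless $Z(x)\subseteq J$, in which case
\[
f_J(x)=\pm2^{d-|J|}(1-s)^{|Z(x)|}(1+s)^{|J\setminus Z(x)|}.
\]
Now let $s\to-1$. If $|J|$ is even, then the limit of $f_J$ is non-zero exactly where $Z(x)=J$. This gives $2^{d-1}$ independent functions. If $|J|$ is odd, then $f_J/(1+s)$ has a limit, which is non-zero exactly where $Z(x)$ is $J$ with one element removed. Among the $2^{d-2}$ odd sets containing $1$, only $J$ gives a limit which is non-zero where $Z(x)=J\setminus\{1\}$. So these limits are also independent. The two families have opposite parity under $x\mapsto-x$, and hence they are jointly independent. It follows that the rank is at least $2^{d-1}+2^{d-2}$ for generic $s$.

For (2), the upper bound is given by Proposition \ref{parity} and Example \ref{cycleexample}. We have $\Delta(1)=0$, and $\Delta(2)=1$ by (1). Proposition \ref{induction} gives $\Delta(3)\leq1$. The four $2\times2$ matrix units make \eqref{fourcycle} a permutation matrix, so $\Delta(4)=0$. The result now follows from $\Delta(N+4)\leq\Delta(N)$.

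For (3), suppose first that $N$ is odd. Use the alphabet $\Z/N$ and $W_{xy}=\omega^{xy}$, where $\omega$ is a primitive $N$th root of unity. Then \eqref{spin} equals $\omega^{\sum_iy_i(x_i+x_{i+1})}$. Since $d$ is odd, the map $(x_i)\mapsto(x_i+x_{i+1})$ has determinant $2$, and so it permutes $(\Z/N)^d$. Our matrix is therefore a Fourier matrix with its rows permuted, and it is invertible.

Next suppose that $N=2m$ with $m\geq2$. Take disjoint sets of $2$ and of $m$ matrix indices, use the pairs $(u,v)$ in their product as letters, and put $A_{(u,v)}=E_{uv}+E_{vu}$. The bond dimension is $m+2\leq N$. A closed walk alternates between the two sets, and the two possibilities for its starting set give the matrix $\sigma_1+\sigma_2$. Here $\sigma_1$ and $\sigma_2$ cyclically shift the first and second components of a word, respectively. They commute and have odd order. Hence $-1$ is not an eigenvalue of $\sigma_1^{-1}\sigma_2$, and $\sigma_1+\sigma_2$ is invertible.

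Part (4) follows from Theorem \ref{main} and Example \ref{cycleexample}.
\end{proof}

\begin{remark}
Theorem \ref{cycles} leaves finitely many values of $N$ undetermined for each even $d\geq4$. We do not know whether the formula in (4) holds for all $N\geq3$. Part (1) shows that some hypothesis on $N$ or $n$ is needed in Theorem \ref{main}.
\end{remark}

\section{Castling and the bridge graph}\label{bridge}
In this section the tensors are independent. The bridge graph has one vertex with an input of dimension $a$ and an output of dimension $b$, and a second vertex with an input of dimension $b'$ and an output of dimension $a'$. The edge between them has dimension $w$. The quantum max-flow is
\[
\QMF(a,b,a',b';w)=\max\ \rank\sum_{i=1}^wM_i\otimes M'_i,
\]
where the $M_i$ range over $a\times b$ matrices and the $M_i'$ range over $b'\times a'$ matrices. For $w\geq2$ let $\lambda_w=(w+\sqrt{w^2-4})/2$. Conjecture 1.4 of \cite{GLS} asserts that this rank is $\min\{ab',a'b\}$ whenever $a\leq b\leq\lambda_wa$ and $a'\leq b'\leq\lambda_wa'$. That paper proves it in several cases, including that of proportional pairs, and reduces it to $w=3$.

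The use of the castling transform of Sato and Kimura \cite{SK} and of the Kronecker quiver in this problem follows \cite{GLS}. We will apply the transform to only one of the two vertices. This turns the kernel of the flow into a space of homomorphisms, whose generic dimension can be found from a theorem of Schofield.

Recall that a representation of the $w$-Kronecker quiver of dimension $\alpha=(\alpha_1,\alpha_2)$ is a $w$-tuple of linear maps $\C^{\alpha_1}\to\C^{\alpha_2}$. Let $\hom(\alpha,\beta)$ and $\ext(\alpha,\beta)$ be the dimensions of $\Hom$ and $\Ext^1$ for a generic pair of representations of dimensions $\alpha$ and $\beta$. Their difference is the Euler form
\[
\hom(\alpha,\beta)-\ext(\alpha,\beta)=\langle\alpha,\beta\rangle=\alpha_1\beta_1+\alpha_2\beta_2-w\alpha_1\beta_2.
\]
Write $\gamma\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\gamma$.

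\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{Schofield}}]\label{schofield}
Over $\C$, we have $\gamma\hookrightarrow\alpha$ if and only if $\ext(\gamma,\alpha-\gamma)=0$. Furthermore,
\[
\ext(\alpha,\beta)=\max_{\gamma\hookrightarrow\alpha}\big(-\langle\gamma,\beta\rangle\big).
\]
\end{theorem}

The inequality $t\geq s$ in the next proof expresses the known semistability of general Kronecker modules \cite{Drezet}. A related use of Theorem \ref{schofield} appears in \cite{Reineke}.

\begin{lemma}\label{homlemma}
If $\alpha_1,\alpha_2>0$ and $\langle\alpha,\alpha\rangle\leq0$, then $\hom(\alpha,\beta)=\max\{0,\langle\alpha,\beta\rangle\}$ for every dimension vector $\beta$.
\end{lemma}
\begin{proof}
Let $\gamma\hookrightarrow\alpha$, and write $\gamma=(s\alpha_1,t\alpha_2)$ with $0\leq s,t\leq1$. By Theorem \ref{schofield} we have $\langle\gamma,\alpha-\gamma\rangle\geq0$. Using $w\alpha_1\alpha_2\geq\alpha_1^2+\alpha_2^2$, we obtain
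\[
0\leq s(1-s)\alpha_1^2+t(1-t)\alpha_2^2-ws(1-t)\alpha_1\alpha_2\leq(t-s)\big(s\alpha_1^2+(1-t)\alpha_2^2\big).
\]
The last expression would be negative if $t<s$. Hence $t\geq s$, and
\[
\langle\gamma,\beta\rangle=s\langle\alpha,\beta\rangle+(t-s)\alpha_2\beta_2\geq\min\{0,\langle\alpha,\beta\rangle\}.
\]
Equality holds for $\gamma=0$ or for $\gamma=\alpha$. By Theorem \ref{schofield} we get $\ext(\alpha,\beta)=\max\{0,-\langle\alpha,\beta\rangle\}$, which is equivalent to the claim.
\end{proof}

\begin{theorem}\label{bridgetheorem}
Let $a,b,a',b',w$ be positive integers. If $a^2+b^2\leq wab$ or $a'^2+b'^2\leq wa'b'$, then
\[
\QMF(a,b,a',b';w)=\min\{ab',a'b\}.
\]
\end{theorem}
\begin{proof}
Transposing and exchanging the two factors interchanges $(a,b)$ and $(a',b')$. So we may assume that $a'^2+b'^2\leq wa'b'$. Let $A,B,A',B'$ be vector spaces of dimensions $a,b,a',b'$. Up to transposition, the matrices under consideration are those of the maps
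\[
\mathcal F:\Hom(B',A)\to\Hom(A',B),\qquad\varphi\mapsto\sum_iM_i\,\varphi\,M'_i,
\]
where $M_i:A\to B$ and $M'_i:A'\to B'$.

Let $c=wb'-a'$. Our assumption says that $a'c\geq b'^2$, so $0<c<wb'$. Put $\alpha=(b',c)$ and $\beta=(a,b)$. Then
\[
\langle\alpha,\alpha\rangle=b'^2-a'c\leq0,\qquad\langle\alpha,\beta\rangle=ab'-a'b.
\]
Choose a generic pair of representations $X=(X_i:B'\to\C^c)$ and $M=(M_i:A\to B)$. The map $(B')^{\oplus w}\to\C^c$ defined by $X$ is surjective, so its kernel has dimension $a'$. Identify the kernel with $A'$, and let $M'_i:A'\to B'$ be the components of the inclusion. The tuple $M'$ is the castling transform of $X$.

Now $\mathcal F(\varphi)=0$ if and only if the map
\[
(B')^{\oplus w}\to B,\qquad(u_i)\mapsto\sum_iM_i\varphi(u_i)
\]
vanishes on $A'$. This holds if and only if there is a map $\psi:\C^c\to B$, necessarily unique, such that $\psi X_i=M_i\varphi$ for all $i$. In other words, $\ker\mathcal F\cong\Hom(X,M)$. By Lemma \ref{homlemma} this space has dimension $\max\{0,ab'-a'b\}$. Hence $\mathcal F$ has rank $\min\{ab',a'b\}$, which is the largest rank allowed by its size.
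\end{proof}

\begin{corollary}
Conjecture 1.4 of \cite{GLS} is true.
\end{corollary}
\begin{proof}
The roots of $x^2-wx+1$ are $\lambda_w^{\pm1}$. Hence $1\leq b/a\leq\lambda_w$ implies that $a^2+b^2\leq wab$.
\end{proof}

Together with \cite[Theorem 1.1]{GLS}, this determines the quantum max-flow of the bridge graph, and hence the cut-and-paste rank, in all dimensions.

\end{document}
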